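# Level Mixing in Non-minimal Universal Extra Dimensions: The Exact Top Quark Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the top quark sector of the non-minimal Universal Extra Dimension (nmUED) scenario to all orders in the mixing of Kaluza-Klein (KK) levels, for any positive brane kinetic term and any real brane Yukawa terms. The masses are the zeros of two elementary functions. The couplings to the Standard Model (SM) bosons and the gluon-fusion amplitude follow from the same functions. For non-negative brane terms, level mixing can only lower the top Yukawa coupling, and the mixing probability of the top quark obeys the optimal bound $\epsilon\le(\pi^2/12)\,m_t^2/m_{b^{(1)}}^2$. We also compute the one-loop $\rho$ parameter with complete level mixing. It is finite if and only if the brane Yukawa term of the $Z_2$-odd components vanishes. For $m_t\le m_{b^{(1)}}$ it then exceeds the SM top contribution by a fraction of at least $(1-\pi/3\sqrt3)\,m_t^2/(m_{b^{(1)}}^2+m_t^2)$, whatever the other brane terms are. This constant is within 10% of the best possible one. The KK top quarks can therefore cancel out of gluon fusion, but not out of $\rho$.

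## 1 Introduction

The top quark is the only SM fermion with a Yukawa coupling of order one. When it has heavy partners, this coupling controls how they mix, how they decay and how strongly they affect Higgs and electroweak observables. Universal extra dimensions [2] supply an infinite tower of such partners. In the non-minimal scenario, brane-local terms (BLTs) reshape the tower [3, 4]. Unless the kinetic and Yukawa BLTs are equal, all levels of the same KK parity mix.

Datta, Nishiwaki and Niyogi [1] studied this sector in detail. They kept a $2\times2$ mass matrix for level 1 and a $3\times3$ matrix for levels 0 and 2, diagonalized them numerically, and left out the loop corrections to the oblique parameters. Dey and Ray [5] included the 0–2 mixing in gluon fusion and found that BLTs can reduce the KK contribution considerably. Other one-loop analyses use sums that are diagonal in the KK level [6], or equate the two BLTs to remove the mixing [7]. Collider limits on the scenario are given in ref. [8]. To our knowledge, the fully mixed tower has not been solved, and its contribution to $\rho$ has not been computed.

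Several of our tools come from related models. The infinite mass matrix for a brane Higgs field was summed in ref. [9], and ref. [10] exploits the separability of the brane coupling, as we do. Gluon fusion in warped space has been obtained from the mass determinant [11] and from 5D propagators [12]. Ref. [13] showed, by an expansion in the Higgs vacuum expectation value (VEV), that brane kinetic terms make the KK top contribution to $\rho$ finite in warped space. Positivity of fermion contributions to $\rho$ goes back to ref. [14], and the mass-basis formula for vector-like quarks is in ref. [15].

In this work we remove the truncation of ref. [1] and derive bounds that hold over whole regions of the parameter space. The main results are the mass equations (3.1), the bounds (3.8) on the top quark, the exact $\rho$ parameter (4.3) and its lower bound (4.5). They also show that the enhanced top Yukawa coupling reported in ref. [1] does not occur.

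Section 2 sets up the scenario, and section 3 gives the masses and couplings. Section 4 treats the $\rho$ parameter and returns to the benchmark points of ref. [1]. Section 5 discusses the LHC, and section 6 concludes. Technical steps are in two appendices. All numbers are direct evaluations of the formulae given here.

## 2 Theoretical framework

### 2.1 The action

The extra dimension is $-L\le y\le L$, with $L=\pi R/2$. Let $\delta_b=\delta(y-L)+\delta(y+L)$. For the doublet $Q=(T,b)$ and the singlet $t$ we take

$$
\begin{aligned}
\mathcal L={}&\bar Q\,i\Gamma^MD_MQ+\bar t\,i\Gamma^MD_Mt+r\,\delta_b\left(\bar Q_Li\gamma^\mu D_\mu Q_L+\bar t_Ri\gamma^\mu D_\mu t_R\right)\\
&-\hat Y\left[(1+r_Y\delta_b)\,\bar Q_L\tilde\Phi\,t_R+(1+\tilde r_Y\delta_b)\,\bar Q_R\tilde\Phi\,t_L+\text{h.c.}\right].
\end{aligned}\tag{2.1}
$$

Here $r$ is the parameter $r_T$ of ref. [1]. As in that work, the Higgs VEV $\hat v$ and the bosonic zero modes are flat. We neglect $m_b$ and mixing between generations, and take all couplings real.

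The coefficient $\tilde r_Y$ multiplies the $Z_2$-odd components, evaluated by their one-sided limits at the branes. Refs. [1, 5] have $\tilde r_Y=r_Y$, while ref. [7] has $\tilde r_Y=0$. We keep it free and define

$$\mu=\hat Y\hat v/\sqrt2,\qquad \alpha=\mu(r_Y-r),\qquad \beta=\mu\tilde r_Y .\tag{2.2}$$

All three are proportional to $v=246$ GeV. We treat them as independent, so that a purely brane-local Yukawa coupling ($\mu=0$, $\alpha\neq0$) is included.

We require $r>0$. For $r<0$ the equation $\coth\kappa L=-r\kappa$ has a real solution, which is a tachyonic mode of odd KK parity.

### 2.2 The top quark mass matrix

KK parity lets us treat the even ($+$) and odd ($-$) levels separately on $[0,L]$. The fields $T_L$ and $t_R$ are expanded in $f_n\propto\cos M_ny$ for even $n$ and $f_n\propto\sin M_ny$ for odd $n$. Within each sector,

$$f_n'(L)=rM_n^2f_n(L),\qquad \int_0^Lf_mf_n\,dy+rf_m(L)f_n(L)=\delta_{mn}.\tag{2.3}$$

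The fields $T_R$ and $-t_L$ are expanded in $g_n=-f_n'/M_n$, with $n\ge1$. We write

$$u_n=f_n(L)>0,\qquad w_n=g_n(L)=-rM_nu_n .$$

The zero mode has $M_0=0$ and $u_0^2=1/(L+r)$. The $M_n$ are the KK bottom quark masses, so $M_1=m_{b^{(1)}}<\pi/2L$.

Order the left-handed fields as $(T_L,t_L)$ and the right-handed fields as $(t_R,T_R)$. The mass matrix of each sector is then real and symmetric:

$$\mathcal M=\begin{pmatrix}Y&M\\M^T&-\tilde Y\end{pmatrix},\qquad Y=\mu+\alpha\,uu^T,\qquad \tilde Y=\mu+\beta\,ww^T,\qquad M_{mn}=M_n\delta_{mn}.\tag{2.4}$$

We call its two blocks $f$ and $g$. The matrices of ref. [1] are the restrictions of (2.4) to $n=1$ and to $n=0,2$. The input top mass of that work is

$$m_0=Y_{00}=\mu\,\frac{L+r_Y}{L+r}.\tag{2.5}$$

We keep all levels $n\le N$ and then let $N\to\infty$. The physical masses are $|\lambda_j|$, where $\lambda_j$ are the eigenvalues of $\mathcal M$. The top quark is the lightest even state. Reversing the signs of $\mu,\alpha,\beta$ reverses all eigenvalues, so we may take $\lambda_t=m_t>0$.

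## 3 Mixings, masses and effective couplings

### 3.1 Mixing among all KK levels

Put $k^2=\lambda^2-\mu^2$ and $B(\lambda)=\alpha-r(\lambda-\mu)=\mu r_Y-r\lambda$. The eigenvalues of the complete even and odd towers are the zeros of

$$
\begin{aligned}
F_+(\lambda)&=B\cos kL-(1+\beta B)(\lambda-\mu)\frac{\sin kL}{k},\\
F_-(\lambda)&=(1+\beta B)\cos kL+B(\lambda+\mu)\frac{\sin kL}{k}.
\end{aligned}\tag{3.1}
$$

More precisely,

$$\frac{\det(\mathcal M-\lambda)}{\prod_{n\ge1}(-M_n^2)}\ \longrightarrow\ \frac{F_+(\lambda)}{L+r}\quad\text{or}\quad F_-(\lambda),\tag{3.2}$$

locally uniformly in complex $\lambda,\mu,\alpha,\beta$. The product runs over the retained levels of the sector.

The derivation needs two sums, which are evaluated in appendix A:

$$r\sum_nu_n^2=1,\qquad P(x)\equiv\sum_n\frac{u_n^2}{M_n^2+x}=\frac1{h(x)+rx}.\tag{3.3}$$

Here $h_+=\sqrt x\tanh L\sqrt x$ and $h_-=\sqrt x\coth L\sqrt x$.

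Let $\mathcal M_0$ be $\mathcal M$ at $\alpha=\beta=0$. Its square is diagonal, with entries $M_n^2+\mu^2$. Hence $\mathcal R=(\mathcal M_0-\lambda)^{-1}$ equals $(\mathcal M_0+\lambda)/(M_n^2-k^2)$. At $x=-k^2$, eq. (3.3) gives the limits

$$u^T\mathcal Ru=(\lambda+\mu)P,\qquad u^T\mathcal Rw=-hP,\qquad w^T\mathcal Rw=r(\lambda-\mu)hP .$$

Since $\mathcal M-\mathcal M_0$ has rank at most two,

$$
\begin{aligned}
\frac{\det(\mathcal M-\lambda)}{\det(\mathcal M_0-\lambda)}&=(1+\alpha u^T\mathcal Ru)(1-\beta w^T\mathcal Rw)+\alpha\beta(u^T\mathcal Rw)^2\\
&\longrightarrow P\left[(1+\beta B)h+(\lambda+\mu)B\right].
\end{aligned}
$$

Each level $n\ge1$ contributes $k^2-M_n^2$ to $\det(\mathcal M_0-\lambda)$, and the zero mode contributes $\mu-\lambda$. The products (A.1) then give (3.2) away from $k^2=M_n^2$. The maximum principle in $\lambda$ extends the convergence to those points. By Hurwitz's theorem, the zeros of $F_\pm$ are exactly the limits of the eigenvalues.

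### 3.2 Effective couplings

Write the normalized eigenvectors as $(a_j,c_j)$, and define

$$p_j=u^Ta_j,\qquad q_j=w^Tc_j,\qquad X_{ij}=c_i^Tc_j,\qquad V_j=(a_j)_0,\qquad B_j=B(\lambda_j).$$

The couplings to the SM bosons are

$$\frac{g_2}{c_W}Z_\mu\bar t_i\gamma^\mu\Big[\tfrac12(\delta_{ij}-X_{ij})P_L+\tfrac12X_{ij}P_R-\tfrac23s_W^2\delta_{ij}\Big]t_j+\Big(\frac{g_2V_j}{\sqrt2}W^+_\mu\bar t_j\gamma^\mu P_Lb+\text{h.c.}\Big)-y_{ij}H\bar t_it_j ,$$

where $y_{ij}$ is the matrix of $\partial\mathcal M/\partial v$ in the mass basis. The eigenvalue equations read

$$Mc_j=(\lambda_j-\mu)a_j-\alpha p_ju,\qquad M^Ta_j=(\lambda_j+\mu)c_j+\beta q_jw.\tag{3.4}$$

Contracting the first with $ru$ gives $q_j=B_jp_j$ as $N\to\infty$. Its zero-mode component gives $V_j$. Evaluating $a_j^TMc_i$ from each of the two equations gives $X_{ij}$. Altogether,

$$
\begin{aligned}
(\lambda_j-\mu)V_j&=\alpha u_0p_j,\\
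(\lambda_i+\lambda_j)X_{ij}&=(\lambda_i-\mu)\delta_{ij}-(\alpha+\beta B_iB_j)p_ip_j,\\
v\,y_{ij}&=\mu(\delta_{ij}-2X_{ij})+(\alpha-\beta B_iB_j)p_ip_j .
\end{aligned}\tag{3.5}
$$

At special parameter values where a prefactor on the left vanishes, the coupling is obtained by continuity.

Only $p_j$ remains to be found. Introduce the profiles

$$(f,g)_+=\Big(\cos ky,\ (\lambda-\mu)\frac{\sin ky}k\Big),\qquad (f,g)_-=\Big(-(\lambda+\mu)\frac{\sin ky}k,\ \cos ky\Big),$$

and set $p=f(L)-\beta g(L)$. At $\lambda=\lambda_j$ one has

$$p_j^2=\frac{p^2}{\mathcal N},\qquad X_{jj}=\frac1{\mathcal N}\int_0^Lg^2dy,\qquad \mathcal N=rp^2+\int_0^L(f^2+g^2)\,dy .\tag{3.6}$$

To see this, note that $\pm F_\pm=Bp-g(L)$, $f'=-(\lambda+\mu)g$ and $g'=(\lambda-\mu)f$. Under a variation of $\lambda$ and the parameters,

$$(f\,dg-g\,df)'=(d\lambda-d\mu)f^2+(d\lambda+d\mu)g^2 .$$

Integrating this at a zero of $F_\pm$ gives

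$$\pm p\,dF_\pm=-\mathcal N\,d\lambda+\Big(\mathcal N-2\int_0^Lg^2dy\Big)d\mu+p^2d\alpha-g(L)^2d\beta .$$

The zeros are therefore simple, so the derivatives of the eigenvalues converge as $N\to\infty$. At finite $N$, first-order perturbation theory gives $d\lambda_j=(1-2X_{jj})d\mu+p_j^2d\alpha-q_j^2d\beta$. Comparing the two expressions proves (3.6). We choose signs so that $p_j>0$.

### 3.3 The SM-like top quark

Let $\epsilon=X_{tt}$. It is both the singlet fraction of the left-handed top quark and the doublet fraction of the right-handed one. The vector $Zt\bar t$ coupling keeps its SM value, and the axial coupling is multiplied by $1-2\epsilon$. Eliminating $\alpha p_t^2$ from (3.5) gives the Yukawa coupling relative to the SM:

$$\kappa_t\equiv\frac{v\,y_{tt}}{m_t}=1-2\Big(1+\frac\mu{m_t}\Big)\epsilon-\frac{2\beta q_t^2}{m_t}.\tag{3.7}$$

For $\mu>0$ and $r_Y,\tilde r_Y\ge0$, the following bounds hold to all orders in $v$:

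$$0<m_t\le m_0,\qquad \kappa_t\le1-2\epsilon,\qquad \epsilon\le\frac{m_t^2}3\,L\max(L,r)\le\frac{\pi^2}{12}\frac{m_t^2}{M_1^2}.\tag{3.8}$$

The first makes exact a trend that ref. [1] observed numerically. We prove the three in turn.

*The mass.* Let $\lambda_*$ be the smaller of $m_0$ and $(\mu^2+\pi^2/4L^2)^{1/2}$. On $[-\lambda_*,0]$ we have $B\ge0$, $\cos kL\ge0$ and $\sin kL/k>0$, so $F_+>0$. With $d=m_0-\mu$ we have $B(m_0)=Ld$, and

$$F_+(m_0)=Ld\Big[\cos kL-(1+\beta Ld)\frac{\sin kL}{kL}\Big].$$

This is non-positive if $d\le0$, where $k^2\le0$. It is also negative if $d>0$ and $kL\le\pi/2$. In the remaining case $\cos kL=0$ and $B>0$ at $\lambda_*$, so $F_+(\lambda_*)<0$. The zero of smallest modulus therefore lies in $(0,\lambda_*]$.

*The Yukawa coupling.* The second bound now follows from (3.7), since $\mu>0$ and $\beta\ge0$.

*The mixing.* Suppose $m_t\ge\mu$. Then $g^2=\theta\sin^2ky$, with $\theta=(m_t-\mu)/(m_t+\mu)\le1$. Let $\sigma$ be the average of $\sin^2ky$ on $[0,L]$. Eq. (3.6) gives

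$$\epsilon\le\frac{\theta\sigma}{1-\sigma+\theta\sigma}\le\sigma\le\frac{m_t^2L^2}3 .$$

Suppose instead that $m_t<\mu$. Then $f(L)g(L)=B(1+\beta B)p^2$ is negative, so $B<0$ and $|B|=rm_t-\mu r_Y\le rm_t$. The function $|g|$ is convex and vanishes at $y=0$, so $\int g^2\le B^2p^2L/3$. Since $\mathcal N\ge rp^2$, we get $\epsilon\le m_t^2rL/3$. Finally, $M_1L<\pi/2$ and $rLM_1^2\le1$, the latter by (A.2).

For quick estimates, the expansion of (3.1) and (3.6) at $m_0\neq0$ gives

$$m_t\simeq m_0-\frac{L^2d^2}{L+r}\Big[\beta+\frac L3(m_0+\mu)\Big],\qquad \kappa_t\simeq1-2\,\frac{m_0-m_t}{m_0},\qquad \epsilon\simeq\frac{L^3d^2}{3(L+r)}.\tag{3.9}$$

Taking $r\to0$, $r_Y\to\infty$ and $m_tL\to0$ shows that the constant $\pi^2/12$ in (3.8) cannot be lowered.

## 4 Precision constraints and benchmark scenarios

### 4.1 The $\rho$ parameter at one loop

We consider the contribution $\Delta\rho$ of the top and bottom towers to the self-energies of the zero-mode $W$ and $Z$ bosons. Let $s$ be the squared Euclidean loop momentum and $G=(\mathcal M^2+s)^{-1}$. Define

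$$\Delta_L=G_{ff}-G_{ff}\big|_{v=0},\qquad \Delta_R=G_{gg}-G_{gg}\big|_{v=0},\qquad \Delta_M=(\mathcal MG)_{fg}-(\mathcal MG)_{fg}\big|_{v=0}.\tag{4.1}$$

The terms at $v=0$ are the propagators of the bottom tower.

The self-energy $\Pi_{33}$ contains the $TT$ and $bb$ loops, and $\Pi_{11}$ contains the $Tb$ and $bT$ loops, all with equal weights. At zero external momentum their difference is therefore a single loop of the difference of the $T$ and $b$ propagators. Its chirality-preserving parts are proportional to $\Delta_L$ and $\Delta_R$, and its chirality-flipping parts are $\Delta_M$ and $\Delta_M^T$. The Dirac trace and the angular average give

$$\Delta\rho=\frac3{16\pi^2v^2}\sum_\pm\int_0^\infty ds\,s\left(s\|\Delta_L\|^2+s\|\Delta_R\|^2+4\|\Delta_M\|^2\right).\tag{4.2}$$

Here $\|\cdot\|^2$ is the sum of the squared entries. The integral converges at every finite $N$. For the zero mode alone it gives $\Delta\rho_{\rm SM}=3m_t^2/16\pi^2v^2$. Eq. (4.2) is the usual one-loop result, written so that each entry contributes positively.

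The limit $N\to\infty$ depends on $\beta$ (appendix B).

- If $\beta\ne0$, then $\Delta\rho\to+\infty$. In the convention of refs. [1, 5], with $r_Y\ne0$, the $\rho$ parameter is thus sensitive to the cutoff at one loop.
- If $\beta=0$, the limit is finite and is given by

$$\frac{16\pi^2v^2}3\Delta\rho=\mu^2+2\mu^2\sum_{n\ge1}f_T\Big(\frac{\mu^2}{M_n^2}\Big)+\sum_\pm\int_0^\infty ds\,s\,J_\pm(s).\tag{4.3}$$

In this formula $f_T(z)=1-2/z+2\ln(1+z)/z^2$, and

$$J=s\,(2C_LS_0+C_L^2A_0^2)+s\,(2C_RS_1+C_R^2A_1^2)+4\,(2C_MS_1+C_M^2A_0A_1).$$

With $P$ and its derivatives evaluated at $x=s+\mu^2$ unless another argument is shown,

$$
\begin{gathered}
C_L=\frac{2\mu\alpha+\alpha^2xP}{\Omega},\qquad C_M=\frac{\mu\alpha+\alpha^2xP}{\Omega},\qquad C_R=-\frac{\alpha^2P}{\Omega},\\
\Omega=1+2\mu\alpha P+\alpha^2xP^2,\qquad A_0=-P',\qquad A_1=P+xP',\\
S_0=\frac{P(s)-P+\mu^2P'-\frac12\mu^4P''}{\mu^4},\qquad S_1=\tfrac12\mu^2P''-sS_0 .
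\end{gathered}\tag{4.4}
$$

Both $S_0$ and $S_1$ vanish at $\mu=0$. At $\alpha=0$ the integral drops out, and (4.3) reduces to the known level-diagonal result [16]. All effects of level mixing are contained in one integral of elementary functions.

### 4.2 A lower bound valid for all brane terms

Let $\beta=0$ and $0<m_t\le M_1$. The parameters $r>0$, $\mu$ and $\alpha$ are otherwise arbitrary. Then

$$\boxed{\ \frac{\Delta\rho}{\Delta\rho_{\rm SM}}\ \ge\ \Psi+c_0\max\left\{\frac{m_t^2}{M_1^2+m_t^2},\ \sum_{n\ge1}\frac{\mu^4}{m_t^2(M_n^2+\mu^2)}\right\},\qquad c_0=1-\frac\pi{3\sqrt3}\simeq0.395 .\ }\tag{4.5}$$

To define $\Psi$, let $m_2$ be the mass of the second-lightest even state, $\eta=m_2^2/m_t^2$ and $\zeta=1-V_t^2$. Then

$$\Psi=(1-\zeta)^2+2\zeta(1-\zeta)\frac{\eta\ln\eta}{\eta-1}+\zeta^2\eta\ \ge\ 1 .\tag{4.6}$$

This is the familiar result for one singlet partner [15]. Here it is a lower bound for the entire even tower.

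To prove (4.5), we keep only diagonal entries in (4.2). Fatou's lemma allows us to take $N\to\infty$ under the integral.

*The zero mode.* Since $\sum_jV_j^2=1$,

$$-s\Delta_L^{00}=\sum_jV_j^2\frac{\lambda_j^2}{s+\lambda_j^2}\ \ge\ (1-\zeta)\frac{m_t^2}{s+m_t^2}+\zeta\frac{m_2^2}{s+m_2^2}.$$

The integral of the square of the right side is $m_t^2\Psi$.

*The KK levels.* Let $e_n$ and $\tilde e_n$ be the unit vectors of the $f$ and $g$ blocks. Eq. (2.4) gives

$$\mathcal Me_n-M_n\tilde e_n=Ye_n,\qquad \mathcal M\tilde e_n-M_ne_n=-\tilde Y\tilde e_n .$$

Evaluate the quadratic form $G$ on both sides and use $\mathcal M^2G=1-sG$. The terms at $v=0$ cancel, leaving two exact identities that hold for any $\beta$:

$$
\begin{aligned}
M_n^2\Delta_R^{nn}-2M_n\Delta_M^{nn}-s\Delta_L^{nn}&=(YG_{ff}Y)_{nn},\\
M_n^2\Delta_L^{nn}-2M_n\Delta_M^{nn}-s\Delta_R^{nn}&=(\tilde YG_{gg}\tilde Y)_{nn}.
\end{aligned}\tag{4.7}
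$$

Suppose that $(YG_{ff}Y)_{nn}\ge m^2(G_{ff})_{nn}$ for some constant $m$ and all $s$. The first identity then gives

$$M_n^2\Delta_R^{nn}-2M_n\Delta_M^{nn}-(s+m^2)\Delta_L^{nn}\ge\frac{m^2}{s+M_n^2}.$$

By the Cauchy–Schwarz inequality, the $nn$ entries contribute to the integrand of (4.2) at least

$$\frac{m^4s^2}{(s+M_n^2)^2\left[M_n^4+sM_n^2+(s+m^2)^2\right]}.\tag{4.8}$$

The second identity leads to the same conclusion if $(\tilde YG_{gg}\tilde Y)_{nn}\ge m^2(G_{gg})_{nn}$.

Set $\bar M^2=M_n^2+m^2$ and $\Sigma=s^2+s\bar M^2+\bar M^4$. The square bracket in (4.8) is at most

$$\Sigma+sm^2\le\Sigma\,\frac{s+\bar M^2}{s+M_n^2}.$$

The denominator is therefore at most $(s+\bar M^2)^2\Sigma$, and the integral of (4.8) is at least

$$\frac{m^4}{\bar M^2}\int_0^\infty\frac{\tau^2\,d\tau}{(1+\tau)^2(1+\tau+\tau^2)}=c_0\,\frac{m^4}{M_n^2+m^2}.\tag{4.9}$$

For $\beta=0$ we have $\tilde Y=\mu$, so (4.9) applies to every level with $m=|\mu|$. This gives the second entry of the maximum in (4.5). It also gives the first entry when $|\mu|\ge m_t$, because (4.9) increases with $m$.

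When $|\mu|<m_t$, the brane coupling must supply the rest of the top mass. Appendix B.3 shows that this forces

$$(YG_{ff}Y)_{11}\ge m_t^2(G_{ff})_{11}\qquad\text{for all }s>0.\tag{4.10}$$

Eq. (4.9) with $n=1$ and $m=m_t$ completes the proof.

The constant $c_0$ cannot be replaced by any number above $13/30\simeq0.433$ (appendix B.4). For comparison, a single level with $\alpha=\beta=0$ has the coefficient $4/3$.

For $m_t=173$ GeV and $\alpha_{\rm em}=1/128$, eq. (4.5) implies that the towers raise the oblique parameter $T$ above its SM value by at least $0.47\,m_t^2/(M_1^2+m_t^2)$. An allowance of $0.1$ for this contribution requires $M_1\gtrsim0.33$ TeV, and an allowance of $0.01$ requires $M_1\gtrsim1.2$ TeV. The first figure is weak compared with typical direct limits. It is, however, independent of the decay modes and cannot be evaded by tuning $r$ and $r_Y$.

### 4.3 Benchmark scenarios

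The benchmark points BM1, BM2 and BM3 of ref. [1] have $\tilde r_Y=r_Y$ and

$$(R^{-1}/\text{TeV},\ r/R,\ r_Y/R,\ m_0/\text{GeV})=(1,1,0.5,173),\quad(1.5,4,8,173),\quad(1,1,5,176).$$

For BM2, the zeros of (3.1) compare with the truncated masses as follows, in TeV.

| | $t_l^{(1)}$ | $t_h^{(1)}$ | $t_l^{(2)}$ | $t_h^{(2)}$ |
|---|---|---|---|---|
| Ref. [1] | 0.504 | 0.813 | 1.37 | 2.22 |
| All levels | 0.505 | 0.779 | 1.33 | 2.11 |

For BM3 the exact top mass is 170.9 GeV, against 173.4 GeV in ref. [1]. The truncation thus captures only half of the shift from $m_0$.

## 5 Phenomenology at the LHC

### 5.1 Decays of the KK top quarks

Eq. (3.5) gives the couplings of every even KK top quark to $bW$, $tZ$ and $tH$. For $\alpha\ne0$ and to leading order in $v$, they satisfy

$$V_j\simeq-X_{tj}\simeq\frac{v\,y_{tj}}{\lambda_j}\simeq\frac{\alpha u_0p_j}{\lambda_j}.$$

The three widths are $|\lambda_j|^3/16\pi v^2$ times $V_j^2$, $X_{tj}^2$ and $(vy_{tj}/\lambda_j)^2$, respectively. With the tree-level spectrum their ratio therefore tends to $1:1:1$ at every even level. The corrections start at first order in $v/|\lambda_j|$, and the full expressions (3.5) should be used for light states.

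The matrix $X$ is a projector, so

$$\sum_{j\ne t}X_{tj}^2\le\epsilon(1-\epsilon).$$

Together with (3.8), this limits the $Z$-mediated single production of the whole tower. For non-negative BLTs and $m_{b^{(1)}}\ge1.5$ TeV, the sum is at most $0.011$.

### 5.2 Higgs production

Ref. [1] finds $t\bar tH$ rates about three and five times the SM value at BM2 and BM3, and attributes them to an enhanced Yukawa coupling. The overlap factor $(L+r_Y)/(L+r)$ is indeed 1.7 and 2.6 at these points. By (2.5), however, the same factor multiplies the top mass, and it cancels in $\kappa_t$. Eq. (3.7) gives $\kappa_t\simeq0.99$ and $0.94$. By (3.8), no choice of non-negative BLTs gives $\kappa_t>1$.

We normalize the gluon-fusion amplitude to that of one infinitely heavy SM quark. For $|\lambda_j|>m_H/2$ it is

$$\mathcal A=3\int_0^1dx_1\int_0^{1-x_1}dx_2\,(1-4x_1x_2)\sum_j\frac{\lambda_j\,v\,\partial_v\lambda_j}{\lambda_j^2-\omega^2},\qquad \omega^2=x_1x_2m_H^2 .$$

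At finite $N$ the sum is $\frac12v\partial_v\ln\det(\mathcal M^2-\omega^2)$. By (3.2), the complete tower therefore gives

$$\mathcal A=\frac32\int_0^1dx_1\int_0^{1-x_1}dx_2\,(1-4x_1x_2)\,v\partial_v\sum_\pm\ln\left|F_\pm(\omega)F_\pm(-\omega)\right|.\tag{5.1}$$

In the limit $m_H\to0$ this becomes $\kappa_g=v\partial_v\ln|F_+(0)F_-(0)|$, where

$$
\begin{aligned}
F_+(0)&=\mu r_Y\cosh\mu L+(1+\mu^2r_Y\tilde r_Y)\sinh\mu L,\\
F_-(0)&=(1+\mu^2r_Y\tilde r_Y)\cosh\mu L+\mu r_Y\sinh\mu L .
\end{aligned}\tag{5.2}
$$

At fixed 5D Yukawa couplings, the kinetic BLT has dropped out.

For $r_Y,\tilde r_Y\ge0$, the product $F_+(0)F_-(0)$ is an odd power series in $\mu$ with positive coefficients. Hence $\kappa_t\le1<\kappa_g$ for every $\mu>0$. The three benchmark points have $\kappa_g\simeq1.27$, $1.62$ and $1.35$. The corresponding rates are far above the measured gluon-fusion rate, which agrees with the SM to about 10% [17].

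With $\xi=1+r_Y/L\neq0$, the expansion of (5.2) is

$$\kappa_g=1+\frac{2\mu^2L^2}{3\xi}\Big[3\xi^2-1+3\frac{\tilde r_Y}L(\xi^2-1)\Big]+O(v^4).\tag{5.3}$$

For $\tilde r_Y=r_Y$ the bracket is $3\xi^3-3\xi+2$, which is positive for all $r_Y>-L$. At this order, the sign reversal found in ref. [5] therefore does not occur for $r>0$ and $r_Y>-L$.

For $\tilde r_Y=0$ there are two kinds of blind spot. The correction in (5.3) vanishes at $\xi=\pm1/\sqrt3$. In addition, $\kappa_g=1$ exactly for a purely brane-local Yukawa coupling. The bound (4.5) covers both. At $\xi=\pm1/\sqrt3$ one has $|\mu|\simeq\sqrt3(1+r/L)m_t$, so for $|\mu|\ll M_1$ its second entry is at least about nine times the first.

## 6 Conclusions and outlook

We have solved the nmUED top quark sector with all KK levels mixed. The functions $F_\pm$ replace the truncated mass matrices and determine the masses, the couplings to the SM bosons and the gluon-fusion amplitude. For non-negative BLTs, the mixing of the top quark has an optimal upper bound, and its Yukawa coupling cannot be enhanced.

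The one-loop $\rho$ parameter distinguishes the two forms of the brane Yukawa term used in the literature. It diverges when the $Z_2$-odd components couple on the brane. Otherwise it is given by (4.3) and obeys the lower bound (4.5).

The spectrum used here is the tree-level one, with a common kinetic BLT for the doublet and the singlet. The bound (4.5) concerns the quark loops only. A fit to data must add the bosonic loops, the tree-level shift of $G_F$ discussed in ref. [1], the $S$ parameter and the $Zb\bar b$ vertex. We have not carried out such a fit. The optimal constant in (4.5), which lies between 0.395 and $13/30$, also remains to be determined.

## Appendix A. The mode functions: some relevant details

The $f_n$ of each parity are the eigenfunctions of a non-negative self-adjoint problem. They form an orthonormal basis of $L^2[0,L]\oplus\mathbb C$ with the inner product (2.3) [18]. Parseval's identity for a vector supported on the brane gives $r\sum u_n^2=1$.

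Let $\phi$ have the parity of the sector and solve $\phi''=x\phi$ with $\phi'(L)+rx\phi(L)=1$. Then $\phi(L)=1/(h+rx)$. Green's identity gives $\langle\phi,f_n\rangle=u_n/(M_n^2+x)$. Expanding the brane component of $\phi$ proves (3.3).

The functions that define the $M_n$ are entire of order $1/2$ in $k^2$. Hadamard factorization therefore gives

$$\prod_{n=1,3,\dots}\Big(1-\frac{k^2}{M_n^2}\Big)=\cos kL-rk\sin kL,\qquad \prod_{n=2,4,\dots}\Big(1-\frac{k^2}{M_n^2}\Big)=\frac{\sin kL+rk\cos kL}{k(L+r)}.\tag{A.1}$$

Next let $\varphi=M_1L\in(0,\pi/2)$, so that $r=L\cot\varphi/\varphi$. The inequality $\varphi\cot\varphi\le1-\varphi^2/3$ gives

$$\frac1{LM_1^2}=r+L\,\frac{1-\varphi\cot\varphi}{\varphi^2}\ge r+\frac L3,\qquad \frac1{u_1^2}=r+\frac L2\Big(1+\cot^2\varphi-\frac{\cot\varphi}\varphi\Big)\le r+\frac L2 .\tag{A.2}$$

Cross-multiplication shows that

$$\frac1{r+L/3}+\frac1{r+L}\le\frac2{r+L/2}\qquad(r\ge0).$$

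Hence

$$u_1^2\ge u_0^2,\qquad LM_1^2-u_1^2\le u_1^2-u_0^2 .\tag{A.3}$$

## Appendix B. The $\rho$ parameter: some relevant details

### B.1 The finite case

Let $\beta=0$, $z=i\sqrt s$, $x=s+\mu^2$ and $\phi_n=u_n/(M_n^2+x)$. The rank-one resolvent formula gives

$$\mathcal MG+zG=(\mathcal M-z)^{-1}=\mathcal R-\frac{\alpha\,\mathcal Ru\,(\mathcal Ru)^T}{1+\alpha(z+\mu)P},\qquad \mathcal Ru=\big((z+\mu)\phi,\ M^T\phi\big).$$

At finite $N$, $P$ stands for the truncated sum. Note that $\Omega=|1+\alpha(z+\mu)P|^2>0$. Let $D$ be the diagonal matrix with entries $-\mu^2/[(M_n^2+s)(M_n^2+x)]$. The real and imaginary parts give

$$\Delta_L=D-C_L\phi\phi^T,\qquad \Delta_R=D-C_RM^T\phi\phi^TM,\qquad \Delta_M=(D-C_M\phi\phi^T)M,\tag{B.1}$$

where $D$ has no zero-mode entry in $\Delta_R$.

Partial fractions give

$$|\phi|^2=A_0,\qquad |M^T\phi|^2=A_1,\qquad -\phi^TD\phi=S_0,\qquad -\phi^TDMM^T\phi=S_1 .$$

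Insert (B.1) into (4.2). The terms involving $\phi$ give $J$. The terms in $D$ alone give $\mu^2$ for the zero mode, and for each $n\ge1$ they give

$$\int_0^\infty\frac{\mu^4\,s\,(2s+4M_n^2)\,ds}{(s+M_n^2)^2(s+M_n^2+\mu^2)^2}=2\mu^2f_T(\mu^2/M_n^2).$$

These terms are summable, since $f_T(z)\simeq2z/3$ at small $z$ and $M_n$ grows linearly with $n$.

It remains to justify the limit $N\to\infty$. From $r\sum u_n^2\le1$ we have

$$P\le\frac1{rx},\qquad A_0\le\frac1{rx^2},\qquad A_1\le\frac1{4rx}.$$

At large $s$, the three rank-one terms in (B.1) thus have norms $O(s^{-2})$, $O(s^{-2})$ and $O(s^{-3/2})$. The constants depend only on $\mu$ and $\alpha/r$. At all $s$, the norms are at most $2/s$, $2/s$ and $1/\sqrt s$, because each term is a difference of two propagator blocks. Their squares therefore contribute at most a constant times $(1+s)^{-2}$ to the integrand. The cross terms are bounded by the squares, and dominated convergence proves (4.3).

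### B.2 The divergent case

Let $\beta\ne0$, and work in the odd sector. By (3.2),

$$w^T(\mathcal M-z)^{-1}w=-\partial_\beta\ln\det(\mathcal M-z)\ \longrightarrow\ -\frac{B\cos kL}{F_-(z)} .$$

As $s\to\infty$, this tends to $-1/(\beta+i)$. Taking the imaginary part gives $w^TG_{gg}w\simeq s^{-1/2}/(1+\beta^2)$.

Now $\tilde Y\tilde e_1=\mu\tilde e_1+\beta w_1w$, with $w_1\neq0$, and $(G_{gg})_{11}\le1/s$. By the triangle inequality for the form $G$, we have $(\tilde YG_{gg}\tilde Y)_{11}\ge C/\sqrt s$ at large $s$, for some $C>0$.

The second identity in (4.7) and the Cauchy–Schwarz inequality then bound the limiting integrand of (4.2) from below by

$$\frac{C^2s}{s^2+sM_1^2+M_1^4}.$$

This is not integrable, so Fatou's lemma gives $\Delta\rho\to+\infty$.

### B.3 Proof of eq. (4.10)

Let $\beta=0$, $|\mu|<m_t\le M_1$ and $k^2=m_t^2-\mu^2$. Then $0<kL<\pi/2$, and $F_+(m_t)=0$ gives

$$\alpha=(m_t-\mu)\Big(r+\frac{\tan kL}k\Big)\ge\frac{m_t-\mu}{u_0^2}>0 .\tag{B.2}$$

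In the odd sector define

$$E=M_1^2+x,\qquad \hat P=P-\frac{u_1^2}E,\qquad \gamma=2\mu\alpha+\alpha^2xP,\qquad \Gamma=2\mu\alpha+\alpha^2EP .$$

Then $\gamma\le\Gamma$ and $\Omega=1+\gamma P$. Eq. (B.1) gives $G_{ff}u=\phi/\Omega$. Using $Ye_1=\mu e_1+\alpha u_1u$, we find

$$(G_{ff})_{11}=\frac{1+\gamma\hat P}{E\Omega},\qquad (YG_{ff}Y)_{11}-\mu^2(G_{ff})_{11}=\frac{u_1^2\Gamma}{E\Omega}.$$

Eq. (4.10) is therefore equivalent to

$$u_1^2\Gamma-k^2\gamma\hat P\ge k^2 .\tag{B.3}$$

Two estimates establish this. First, $EP\ge u_1^2\ge u_0^2$ and (B.2) give

$$\Gamma\ge\alpha(2\mu+\alpha u_0^2)\ge\alpha(m_t+\mu)\ge k^2/u_0^2 .$$

Second, $\hat P$ is positive and decreasing in $x$, and $P_-(0)=L$. With (A.3), this gives

$$0\le k^2\hat P\le LM_1^2-u_1^2\le u_1^2-u_0^2 .$$

The left side of (B.3) is thus at least $\Gamma(u_1^2-k^2\hat P)\ge\Gamma u_0^2\ge k^2$, as required.

### B.4 Near-optimality of the constant

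Take $\mu=\beta=0$, $\alpha=mr$ and $L=1/(rM_*^2)$. Let $r\to\infty$ at fixed $m$ and $M_*$. Then

$$m_t\to m,\qquad M_1\to M_*,\qquad rP_+\to\frac1s,\qquad rP_-\to\frac1{s+M_*^2}.$$

The bounds of appendix B.1 are uniform in this limit. The even sector contributes $m^2$ to (4.3). Since $\Omega\ge1$, the odd sector contributes at most

$$m^4\int_0^\infty\frac{s^4+s^2M_*^4+4s^3M_*^2}{(s+M_*^2)^6}\,ds=\Big(\frac15+\frac1{30}+\frac15\Big)\frac{m^4}{M_*^2}=\frac{13}{30}\frac{m^4}{M_*^2}.$$

Letting $m/M_*\to0$ shows that (4.5) fails for any constant larger than $13/30$.
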